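# Classification of Invertible Second-Order Transformations of the Metric in Scalar-Tensor Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transformations of the metric that are built from a scalar field and its first two covariant derivatives, have an inverse of the same kind, and are analytic around a cosmological configuration. No ansatz is made for their tensor structure. They form six explicit families, which contain the known generalised disformal and higher derivative conformal transformations together with several new classes. For conformal transformations, and for second-order disformal ones, we also find necessary and sufficient conditions for an inverse of any finite order. Finally, we show that terms polynomial in $\nabla_\mu\nabla_\nu\phi$ cannot be added to a disformal transformation that has a second-order inverse.

## I. Introduction

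Disformal transformations [1,2] relate scalar-tensor theories whose actions look very different. An invertible transformation preserves the number of degrees of freedom [3], so it turns a theory free of Ostrogradsky ghosts into another one. Invertibility is delicate once second derivatives of the scalar field appear, because $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ contains derivatives of the metric. Conditions for systems of two fields were obtained in [4,5], and [5] proved that a simple second-derivative extension of the disformal transformation is not invertible.

Two invertible second-order classes have been developed. With $X=\phi^\mu\phi_\mu$, the first is that of Takahashi, Motohashi and Minamitsuji [6],
$$\tilde g_{\mu\nu}=F_0g_{\mu\nu}+F_1\phi_\mu\phi_\nu+2F_2\phi_{(\mu}X_{\nu)}+F_3X_\mu X_\nu ,\tag{1.1}$$
where the $F_i$ depend on $\phi$, $X$, $\phi^\mu X_\mu$ and $X^\mu X_\mu$, in such a way that $\tilde X=\tilde X(\phi,X)$. An extension to higher orders is given in [7].

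The second is that of Babichev, Izumi, Noui, Tanahashi and Yamaguchi [8],
$$\tilde g_{\mu\nu}=\Omega(\phi,X,C_1,C_2,C_3)\,g_{\mu\nu},\tag{1.2}$$
where $C_n$ is the trace of the $n$-th power of the Hessian of $\phi$ in the mimetic metric $\hat g=Xg$. These authors trace the dependence on $C_1$ to [9], and also combine (1.2) with disformal transformations. Their invertibility criterion is sufficient. They leave open whether it is necessary, and ask when
$$\tilde g_{\mu\nu}=A\,g_{\mu\nu}+B\,\phi_\mu\phi_\nu+C\,\phi_{\mu\nu}+D\,\phi^2_{\mu\nu}+E\,\phi^3_{\mu\nu}\tag{1.3}$$
is invertible. (Higher powers are redundant by the Cayley–Hamilton theorem.) Later work has studied theories stable under transformations of type (1.1) [10], the algebraic types of disformal maps [11], and the absence of a local inverse for $\tilde g=F(R)g$ [12]. To our knowledge, no classification without an ansatz is available.

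Here we consider an arbitrary covariant function $\tilde g(\phi,g,\phi_\mu,\phi_{\mu\nu})$. Our main result, Theorem 1, lists all those that have an inverse of the same form and are regular around a cosmological configuration. It shows that the tensor structure (1.1) is forced, and that its coefficients have much more freedom than in [6,8]. Theorem 2 treats conformal and disformal transformations with an inverse of any order. Theorem 3 concerns (1.3). We also show that the criterion of [8] is not necessary.

Section II explains one of the mechanisms in a mechanical model. Section III contains the classification, and section IV the other two theorems. The two steps that use regularity are proved in appendices A and B.

## II. Toy model from classical mechanics

### A. Transformations defined by generating functions

Let $x(t)$ and $\psi(t)$ stand for the logarithms of a lapse and of a scale factor, and put $\theta=\dot\psi$. Given two functions $U(x,\tilde x)$ and $\Theta(x,\tilde x)$, define $\tilde x$ and $\tilde\psi$ by
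$$\theta+U_x\,\dot x=\Theta,\qquad \tilde\psi=\psi+U .\tag{2.1}$$
Differentiating the second relation gives
$$\tilde\theta-U_{\tilde x}\,\dot{\tilde x}=\Theta .\tag{2.2}$$
This equation is algebraic in $x$, so the inversion needs no integration. For instance, $U=\frac12(\tilde x-x)^2$ and $\Theta=\tilde x-x$ give
$$\tilde x-x=\frac{\theta}{1+\dot x}=\frac{\tilde\theta}{1+\dot{\tilde x}} .\tag{2.3}$$
The mechanism is that of Lie's contact transformations. Related constructions with several variables appear in [4,5,13].

### B. A closed set of scalars is not necessary

The criterion of [8] requires finitely many scalars that transform algebraically among themselves, with $\tilde g$ a function of $g$, of these scalars and of their gradients. Every iterate of the transformation is then a function of the same arguments, so the derivative order of the iterates is bounded.

The choice $U=x$, $\Theta=\tilde x-x$ gives
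$$\tilde x=x+\theta+\dot x,\qquad \tilde\psi=\psi+x,\tag{2.4}$$
with inverse $x=\tilde x-\tilde\theta$, $\psi=\tilde\psi-x$. Its $j$-th iterate contains $d^jx/dt^j$ with coefficient one. Hence (2.4) is invertible but fails the criterion. Both examples will be lifted to covariant transformations of the metric below.

## III. Second-order transformations of the metric

### A. Definitions and variables

We work in four dimensions, with $\phi$ untransformed and with its gradient timelike for both metrics. All functions are real analytic on connected domains, so an identity valid on an open set is valid everywhere.

A *local* transformation is a covariant function of finitely many derivatives of $g$ and $\phi$. It is *invertible* if another local transformation inverts it on both sides, on some open set of values of these derivatives. It is *second order* if it depends only on $\phi,g,\phi_\mu,\phi_{\mu\nu}$; parity violation is allowed. We call it *reversible* if it is second order and has a second-order inverse.

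We use $\phi$ as time coordinate, as in [10,14], and call "spatial" the vectors tangent to its level surfaces. The metric is equivalent to $(X,m,h)$, where $m^\mu=\phi^\mu/X$, so that $m=\partial_\phi+m^i\partial_i$, and $h$ is the induced metric. A dot denotes the Lie derivative along $m$. The Hessian of $\phi$ is equivalent to $z=(p,\kappa)$, where
$$p=dX,\qquad \kappa_{ij}=\frac{\phi_{ij}}{X}=\frac12\dot h_{ij}=\frac12\left(m^\mu\partial_\mu h_{ij}+h_{lj}\partial_im^l+h_{il}\partial_jm^l\right).\tag{3.1}$$

We move spatial indices with $h$ and use the following notation:

- $\nu=\dot X$, $a_i=\partial_iX$, $\mathcal Z=|a|^2$, $\hat a=a/|a|$ and $\Pi=1-\hat a\otimes\hat a$;
- $\kappa=\theta\,1+\sigma$, with $\sigma$ traceless;
- $s=(\mathrm{tr}\,\sigma^2,\mathrm{tr}\,\sigma^3)$ and $r=(\hat a\cdot\sigma\hat a,\ \hat a\cdot\sigma^2\hat a)$;
- $\theta_\parallel=\hat a\cdot\kappa\hat a$ and $\theta_\perp=\frac12\mathrm{tr}(\Pi\kappa)$, while $\tau$ is the squared norm of $\Pi\kappa\Pi-\theta_\perp\Pi$.

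The new metric is parametrised by $\tilde X$, a spatial vector $V$ and a symmetric matrix $H$:
$$\tilde m=m+V,\qquad h^{-1}\tilde h=e^{2H}.\tag{3.2}$$
In an orthonormal frame, a second-order transformation is a rotation-equivariant map
$$(\phi,X,\nu,\theta,a,\sigma)\longmapsto(\tilde X,V,H).$$
We call it *regular* if its domain of analyticity is a connected open set of values of $(\phi,X,\nu,\theta)$, times balls centred at $a=0$ and $\sigma=0$. These central values are those of a Friedmann-Lemaître-Robertson-Walker (FLRW) configuration.

### B. The six families

In every family,
$$V=f\,a,\qquad H=H_\parallel\,\hat a\otimes\hat a+H_\perp\Pi ,\tag{3.3}$$
which is the tensor structure (1.1). We write $W$ for $H_\parallel=H_\perp$ when they coincide. Only the first family has $f\neq0$. In families 1–4 we set $\tilde X=X$. They may be followed by any map $X\mapsto F(\phi,X)$ at fixed $m$ and $h$, with $F_X\ne0$.

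**Family 1.** The functions $f,H_\parallel,H_\perp$ depend on $(\phi,X,\nu,\mathcal Z)$. The inversion equations, for the unknowns $(\nu,\mathcal Z)$, are
$$\tilde\nu=\nu+f\mathcal Z,\qquad \tilde{\mathcal Z}=e^{-2H_\parallel}\mathcal Z.$$

**Family 2.** $W=W(\phi,X,\nu,\mathcal Z,s,r)$. The inversion equation, for $\mathcal Z$, is $\tilde{\mathcal Z}=e^{-2W}\mathcal Z$.

**Family 3.** $H_\parallel$ and $H_\perp$ depend on $(\phi,X,\nu,\mathcal Z,\tau)$. The inversion equation, for $\mathcal Z$, is $\tilde{\mathcal Z}=e^{-2H_\parallel}\mathcal Z$.

**Family 4.** $H_\parallel=U_\parallel(\phi,X,\lambda)$ and $H_\perp=U_\perp(\phi,X,\lambda)$, where $\lambda$ is a simple root of
$$U_\perp'\theta_\parallel-U_\parallel'\theta_\perp=\Theta(\phi,X,\lambda,\nu,\mathcal Z,\tau)\tag{3.4}$$
and a prime means $\partial_\lambda$. With $\mathcal D=\partial_\phi+\nu\partial_X$, the inversion equation for $\lambda$ is
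$$U_\perp'(\tilde\theta_\parallel-\mathcal DU_\parallel)-U_\parallel'(\tilde\theta_\perp-\mathcal DU_\perp)=\Theta(\phi,X,\lambda,\nu,e^{2U_\parallel}\tilde{\mathcal Z},\tau).\tag{3.5}$$

**Family 5.** $\tilde X=F(\phi,X,s)$ and $W=W(\phi,X,s)$. The first relation is the inversion equation for $X$.

**Family 6.** $W=U(\phi,X,\tilde X)$, where $\tilde X$ is a simple root of
$$\theta+U_X\nu=\Theta(\phi,X,\tilde X,s).\tag{3.6}$$
The inversion equation for $X$ is
$$\tilde\theta-U_{\tilde X}\tilde\nu-U_\phi=\Theta(\phi,X,\tilde X,s).\tag{3.7}$$

> **Theorem 1.** Near a generic point, every regular reversible transformation belongs to one of these six families. Conversely, a member of a family is reversible if and only if the Jacobian of its inversion equations with respect to the stated unknowns does not vanish identically along the transformation.

We prove the converse here. If $V=0$ and $H=W1$, then $\tilde\theta=\theta+\dot W$, while $s$ and $r$ are unchanged. If $V=0$ and $\tilde X=X$, then $\nu$ and $a_i$ are unchanged, and (3.3) reads
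$$\tilde h_{ij}=e^{2H_\perp}\left(h_{ij}-\frac{a_ia_j}{\mathcal Z}\right)+\frac{a_ia_j}{\tilde{\mathcal Z}}.\tag{3.8}$$
Restricting the Lie derivative of (3.8) to the plane $a^\perp$ gives $\tilde\theta_\perp=\theta_\perp+\dot H_\perp$ and $\tilde\tau=\tau$. The vector $n^i=a^i/\mathcal Z$ is unchanged, and $\theta_\parallel=n^i\dot a_i-\dot{\mathcal Z}/(2\mathcal Z)$. Hence $\tilde\theta_\parallel=\theta_\parallel+\dot H_\parallel$.

These relations give the inversion equations of families 2–6; in (3.5), the terms in $\dot\lambda$ have cancelled. Those of family 1 follow directly from (3.3). Apart from the unknowns, the equations contain only second-order quantities of $\tilde g$.

If the Jacobian is non-zero, the implicit function theorem determines the unknowns, and with them $g$. Reading the same relations backwards shows that this inverse is two-sided. If the Jacobian vanishes identically, differentiating the equations gives a linear relation among the differentials of independent tilded variables, which excludes invertibility.

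Family 1 is the class of [6]. Since $C_1=3\theta+3\nu/(2X)$, and $C_2,C_3$ are functions of $C_1$ and $s$, the class (1.2) is the case $W=\frac12\ln(X/\tilde X)$ of families 5 and 6. Within family 6, composing (1.2) with ordinary disformal transformations on either side only produces $U=u_1(\phi,X)+u_2(\phi,\tilde X)$. Families 2–4, and family 6 with $U_{X\tilde X}\ne0$, appear to be new.

Simple regular members of families 2, 3 and 4 are, respectively,
$$H=(a\cdot\sigma a)\,1,\qquad H=\mathcal Z^3\tau\,\Pi,\qquad H=\theta\,(3\,a\otimes a-\mathcal Z\,1).$$
Setting $x=-\frac12\ln(-X)$ and $\tilde h=e^{2U}h$ turns (2.3) and (2.4) into regular members of family 6. The lift of (2.4) is defined for every metric and preserves $m$, so its iterates still have unbounded order. The criterion of [8] is therefore not necessary for transformations of the metric either.

The next three subsections prove that the list is complete.

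### C. An identity relating a transformation to its inverse

Let $\tilde g=G(\phi,g,z)$ and $g=\tilde G(\phi,\tilde g,\tilde z)$ be mutually inverse. Regularity is not needed in this subsection.

Take any function of $(\phi,g,\tilde g)$ and substitute $\tilde g=G$. Its differential at fixed $\phi$ and $g$ has the form $\delta p(u)+\mathrm{tr}(w\,\delta\kappa)$, where $u$ is a spacetime vector and $w$ is a symmetric spatial matrix. We call $(u,w)$ a *row* of $G$. The rows form a vector space whose dimension is the rank of $G_z$. To each row we attach the vector-valued linear form
$$b(\delta g)=u\,\delta X+\tfrac12\,m\,\mathrm{tr}(w\,h^{-1}\delta h)+w\,\delta m .\tag{3.9}$$
By (3.1), $p(u)+\mathrm{tr}(w\kappa)=b^\mu(\partial_\mu g)$.

**Cancellation of second derivatives.** At a point, change $\partial_\mu\partial_\nu\tilde h_{ij}$ by $k_\mu k_\nu\chi_{ij}$, keeping lower derivatives fixed. Then $g$ and $\tilde g$ do not change at that point, whereas $\partial_\mu g$ changes by $\frac12k_\mu\,k(\tilde m)\,\tilde G_{\tilde\kappa}\chi$. Hence $k(\tilde m)\,k(b\,\tilde G_{\tilde\kappa}\chi)=0$ for all $k$. Varying $\partial_\mu\partial_\nu\tilde X$ instead gives $k(b\,\tilde G_{\tilde p}k)=0$. Therefore
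$$b\circ\tilde G_{\tilde\kappa}=0,\qquad \beta\equiv b\circ\tilde G_{\tilde p}\ \text{ is antisymmetric}.\tag{3.10}$$
For an arbitrary variation of the metric field we thus have $b(\delta g)=\Lambda(\delta\tilde g)+\beta(\delta\tilde p)$, with $\Lambda=b\circ\tilde G_{\tilde g}$.

**Covariance.** Consider the diffeomorphism generated by $(k_\mu x^\mu)\zeta$, with $\zeta$ constant and spatial. It preserves $\phi$, and at the origin
$$\delta X=0,\quad \delta m=-k(m)\zeta,\quad \delta h_{ij}=k_i\zeta_j+k_j\zeta_i,\quad \delta p=a(\zeta)\,k ,\tag{3.11}$$
with the analogous formulae for $\tilde g$. Then $b(\delta g)=m\,k(w\zeta)-k(m)\,w\zeta$, which is annihilated by $k$. So is $\beta(k)$. Hence $k(\Lambda(\delta\tilde g))=0$ for all $k$ and $\zeta$.

Split $\Lambda=\Lambda^0\tilde m+\Lambda^i\partial_i$, and expand this condition in $\omega=k(\tilde m)$ and $k_i$.

- The $\omega^2$ term shows that $\Lambda^0$ does not involve $\delta\tilde m$.
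- The $k_ik_j$ term shows that the coefficient of $\delta\tilde h_{jl}$ in $\Lambda^i$ is antisymmetric in $i,j$. Being symmetric in $j,l$, it vanishes.
- The $\omega k_i$ term shows that, if the coefficient of $\delta\tilde h_{ij}$ in $\Lambda^0$ is $\frac12\tilde w^{ij}$, then that of $\delta\tilde m^l$ in $\Lambda^i$ is $\tilde w^{ij}\tilde h_{jl}$.

So $\Lambda$ is itself of the form (3.9). There are a vector $\tilde u$ and an $\tilde h$-symmetric endomorphism $\tilde w$ such that, for every variation,
$$\boxed{\,b(\delta g)=\tilde u\,\delta\tilde X+\tfrac12\,\tilde m\,\mathrm{tr}(\tilde w\,\tilde h^{-1}\delta\tilde h)+\tilde w\,\delta\tilde m+\beta(\delta\tilde p).\,}\tag{3.12}$$
Inserting (3.11) once more gives
$$m\,k(w\zeta)-k(m)\,w\zeta=\tilde m\,k(\tilde w\zeta)-k(\tilde m)\,\tilde w\zeta+\tilde a(\zeta)\,\beta(k).\tag{3.13}$$
Whenever the last term vanishes for all $k$, we may take first $k=d\phi$ and then general $k$, and obtain
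$$\tilde w\zeta=w\zeta,\qquad w\zeta\wedge V=0.\tag{3.14}$$

### D. The case where $\tilde X$ depends on second derivatives

We work where $\partial_z\tilde X\neq0$, so that $\delta X$ and $\delta\tilde X$ are independent.

First, $\beta=0$. Otherwise, contracting (3.10) with a suitable covector would give a row $(u',0)$ of $\tilde G$ with $u'\ne0$. Apply (3.10) to this row, with the two metrics exchanged. It says that $\partial_\kappa\tilde X=0$ and that $u'\otimes\partial_p\tilde X$ is antisymmetric, hence zero. This contradicts $\partial_z\tilde X\neq0$.

Thus (3.14) holds for all $\zeta$, and $\tilde w=w$. Suppose that $V\ne0$. Then $w\propto V\otimes V$ for every row. A row with $w=0$ satisfies $u\,\delta X=\tilde u\,\delta\tilde X$ by (3.12), so it vanishes. The rank of $G_z$ is therefore at most one. But rotating $z$ at fixed $g$ rotates $V$, so the rank is at least two. We conclude that $V\equiv0$.

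The spatial part of (3.12) now reads $u^i\delta X=\tilde u^i\delta\tilde X$, where $u=u^0m+u^i\partial_i$. Hence $u^i=0$, and the transformation does not depend on $a$. Regularity has not been used so far.

Since $w=\tilde w$ is symmetric for both metrics, $[w,H]=0$ for every row. Appendix B shows that a regular $H$ with this property has the form (3.3). Being independent of $a$, it equals $W1$. So $\tilde X$ and $W$ are functions of $(\phi,X,\nu,\theta,s)$.

For the row of $\varphi=\tilde X$ or $\varphi=W$, the component of (3.12) along $m$ is
$$\varphi_\nu\,\delta X=\tilde u^0\,\delta\tilde X+\varphi_\theta\,\delta W .\tag{3.15}$$
If $\varphi_\theta\equiv0$ for both functions, then also $\varphi_\nu\equiv0$, and we obtain family 5. Otherwise (3.15) implies $W=U(\phi,X,\tilde X)$, and then $\tilde X_\theta\neq0$ and $\tilde X_\nu=U_X\tilde X_\theta$. Solving for $\theta$ gives $\partial\theta/\partial\nu=-U_X$ at fixed $(\phi,X,\tilde X,s)$. This integrates to (3.6), which is family 6.

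### E. The case $\tilde X=F(\phi,X)$

Invertibility requires $F_X\not\equiv0$. Composing with a map that changes only $X$, we may assume $\tilde X=X$. This alters neither $V$, $H$ nor the rows. Now $\tilde p=p$, so (3.14) holds for $\zeta\perp a$:
$$\tilde w=w+y\otimes a,\qquad w\zeta\wedge V=0\quad\text{for }\zeta\perp a,\tag{3.16}$$
for some spatial vector $y$.

If $V$ and $a$ are linearly independent, the second condition implies
$$w=c_1\,V\otimes V+c_2\,a\otimes a.\tag{3.17}$$
Indeed, write $w\zeta=\ell(\zeta)V$ on $a^\perp$. Symmetry of $w$ forces $\ell(\zeta)=c_1V\cdot\zeta$. Then $w-c_1V\otimes V$ is symmetric and annihilates $a^\perp$.

Taking $\zeta=n=a/\mathcal Z$ in (3.13) determines $\beta$:
$$\beta(k)=k(m)\,y-m\,k(y)+k(V)\,\tilde wn-V\,k(\tilde wn).$$
We insert this in (3.12) and vary $z$ at fixed $g$, so that the left-hand side vanishes. Contracting with $d\phi$, and substituting the result back, gives
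$$\tfrac12\mathrm{tr}(\tilde w\,\tilde h^{-1}\delta\tilde h)=y\cdot\delta a,\tag{3.18}$$
$$\tilde w\big(\delta V+(V\cdot\delta a)\,n\big)+y\,\delta\nu=(\delta a\cdot wn)\,V.\tag{3.19}$$

Suppose first that $V\not\equiv0$. Appendix A shows that, for a regular transformation, (3.16) and (3.19) force $w\equiv0$ for every row. The transformation is then independent of $\kappa$, and rotational covariance gives family 1.

Suppose next that $V\equiv0$. Equation (3.19) gives $y=0$, so $\tilde w=w$ and $[w,H]=0$. Equation (3.18) then becomes $\mathrm{tr}(w\,\delta H)=0$. By appendix B, $H$ has the form (3.3).

If $H=W1$, the row of $W$ gives $W_\theta\,\delta W=0$. Hence $W_\theta=0$, which is family 2.

If $H_\parallel\not\equiv H_\perp$, every $w$ commutes with $\hat a\otimes\hat a$. So $H_\parallel$ and $H_\perp$ do not depend on $\Pi\kappa\hat a$, and are functions of $(\phi,X,\nu,\mathcal Z,\theta_\parallel,\theta_\perp,\tau)$. If $\lambda$ denotes either of them, its row gives
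$$\lambda_{\theta_\parallel}\delta H_\parallel+\lambda_{\theta_\perp}\delta H_\perp=0\qquad\text{for all }\delta z.\tag{3.20}$$
If neither function depends on $(\theta_\parallel,\theta_\perp)$, we obtain family 3. Otherwise choose $\lambda$ to be one that does. By (3.20), $H_\parallel$ and $H_\perp$ are functionally dependent at fixed $(\phi,X)$, so they equal functions $U_\parallel$ and $U_\perp$ of $(\phi,X,\lambda)$. Moreover $\lambda_{\theta_\parallel}U'_\parallel+\lambda_{\theta_\perp}U'_\perp=0$. The level curves of $\lambda$ in the $(\theta_\parallel,\theta_\perp)$ plane are therefore straight lines of direction $(U_\parallel',U_\perp')$. This is (3.4), and Theorem 1 is proved.

### F. Both assumptions are needed

The following two transformations preserve $X$ and $m$, and are not of the form (1.1).

*Reversible but not regular.* Where $\kappa$ is indefinite on $a^\perp$, choose a unit vector $e\perp a$ with $\kappa(e,e)=0$. Put $\tilde h_{ij}=h_{ij}+c\,e_ie_j$, with $c$ a small constant. Then $\tilde\kappa(e,e)=(1+c)\kappa(e,e)=0$. The inverse is the same transformation with $c$ replaced by $-c/(1+c)$.

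*Regular and invertible but not reversible.* Put $\tilde h_{ij}=h_{ij}+\varpi_i\varpi_j$, where the covector $\varpi=\mathcal Z\,\Pi\kappa a$ is polynomial in $a$ and $\kappa$. The vector $a^\sharp=a^i\partial_i$ and $\mathcal Z$ are unchanged, and $\tilde\varpi=\big(1-\frac12\mathcal Z\,\varpi([m,a^\sharp])\big)\varpi$. Hence
$$\varpi=\frac{2\tilde\varpi}{1+\sqrt{1-2\mathcal Z\,\tilde\varpi([m,a^\sharp])}},$$
which gives an inverse containing third derivatives of $\phi$.

## IV. Conformal, disformal and Hessian transformations

Linearising an invertible transformation gives a differential operator with a differential inverse. We use the following standard fact. A square matrix operator of positive order, whose principal symbol has a non-zero determinant, has no differential left or right inverse. Indeed, its product with any non-zero operator has a non-zero symbol of positive degree. In particular, a scalar operator with a one-sided differential inverse has order zero.

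### A. Inverses of arbitrary order

> **Theorem 2.** (i) Let $\Omega$ be a local scalar of any order, possibly containing curvature. Then $\tilde g=\Omega g$ is invertible if and only if $\Omega$, written in terms of $X$, $\hat g$ and $\phi$, contains no derivative of $X$, and $\partial_X(X/\Omega)\not\equiv0$.
>
> (ii) A second-order transformation $\tilde g=Ag+B\,d\phi\otimes d\phi$ is invertible if and only if, near a generic point, it is of one of two types:
>
> (a) $\tilde X=F(\phi,X,s)$ and $W=W(\phi,X,\nu,\mathcal Z,s,r)$, with $F_X\ne0$ and $2\mathcal ZW_{\mathcal Z}\neq1$;
>
> (b) family 6 with $U=U(\phi,X,\tilde X,s)$, where the left-hand side of (3.7) acquires the term $-U_s\cdot\dot s$ and this equation has a non-zero derivative with respect to $X$.

For (i), the transformation and its inverse both preserve $\hat g$. Their linearisations at fixed $\hat g$ are mutually inverse scalar operators between $\delta X$ and $\delta\tilde X$, so they have order zero. Sufficiency is the observation of [8] that $\tilde X=X/\Omega$ can then be solved algebraically.

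For (ii), the vector $m$ and the conformal class of $h$ are preserved. Write $h=e^{2\psi}\bar h$ with $\bar h$ fixed, so that $\tilde X=F$ and $\tilde\psi=\psi+W$. In the orthonormal frame $e_I=e^{-\psi}\bar e_I$,
$$\delta\nu=m(\delta X),\quad \delta\theta=m(\delta\psi),\quad \delta a_I=e_I(\delta X)-a_I\delta\psi,\quad \delta\sigma=0.$$
The linearised map on $(\delta X,\delta\psi)$ is therefore
$$L=\begin{pmatrix}F_X+F_\nu m+F_{a_I}e_I&F_\theta m-a\cdot F_a\\ W_X+W_\nu m+W_{a_I}e_I&1+W_\theta m-a\cdot W_a\end{pmatrix}.\tag{4.1}$$

Suppose that $F_\theta=W_\theta=0$. The second column is algebraic, and must be non-zero. Eliminating it leaves the scalar operator $(1-a\cdot W_a)L_{11}+(a\cdot F_a)L_{21}$, which has a right inverse and hence order zero. Contracting the coefficient of $e_I$ with $a_I$ gives $a\cdot F_a=0$. It follows that $a\cdot W_a\neq1$, then that $F_\nu=F_a=0$, and finally that $F_X\ne0$. This is (a). Conversely, in case (a) one first recovers $X$, and hence $\nu$, $a_i$ and $r$. One then solves $\tilde h^{ij}a_ia_j=e^{-2W}\mathcal Z$ for $\mathcal Z$.

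Suppose that $(F_\theta,W_\theta)\neq0$. The determinant of the symbol of $L$ must vanish, so $F_\nu W_\theta=F_\theta W_\nu$ and $F_aW_\theta=F_\theta W_a$. If $F_\theta\equiv0$, then $L_{12}=0$ and the first-order operator $L_{22}$ has a left inverse, which is impossible. Thus $F_\theta\ne0$ and $W=U(\phi,X,\tilde X,s)$.

On variations with $\delta\psi=-U_X\delta X$ we have $\delta\tilde\psi=U_{\tilde X}\delta\tilde X$. The resulting scalar operator $\delta X\mapsto\delta\tilde X$ therefore has a left inverse, and its first-order part vanishes: $F_a=0$ and $F_\nu=U_XF_\theta$. This integrates to (3.6), giving (b). The condition on the inversion equation follows as in section III B, since $\dot s$ is invariant.

### B. Terms polynomial in $\phi_{\mu\nu}$

> **Theorem 3.** Let the coefficients in (1.3) be arbitrary second-order scalars.
>
> (i) If (1.3) is reversible, then $C=D=E=0$. Regularity is not required.
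>
> (ii) If $D=E=0$ and (1.3) has an inverse of any order near a spatially flat FLRW configuration, then $C=0$.

In both cases the remaining transformations are described by Theorem 2.

For (i), let $P$ be the matrix $\phi^\mu{}_\nu$, let $\xi=\nabla\phi$, and put $M=A+CP+DP^2+EP^3$. Then $g^{-1}\tilde g=M+B\,\xi\otimes d\phi$. We work at a generic point, where $\xi,P\xi,P^2\xi,P^3\xi$ are independent. There it suffices to show that $M$ is a multiple of the identity. Either of the following conditions implies this.

- $M\xi=\lambda\xi$. Then $M-\lambda$ annihilates every $P^j\xi$.
- $M=\lambda$ on $a^\perp=\mathrm{span}(\xi,P\xi)^\perp$. Then the image of the self-adjoint map $M-\lambda$ is a $P$-invariant subspace of $\mathrm{span}(\xi,P\xi)$. A non-zero vector of this plane generates an invariant subspace of dimension at least three, so the image is zero.

If $V=0$, then $\xi$ is an eigenvector of $g^{-1}\tilde g$, and the first condition holds. If $V\neq0$, section III D shows that $\tilde X=F(\phi,X)$, so (3.16) applies.

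Consider a variation $\delta P=X\delta\kappa$ at fixed $g$ and $p$ that is annihilated by all rows. Then $\delta\tilde g=0$, and differentiating $[M,P]=0$ gives
$$[M,\delta P]=\delta B\,[\xi\otimes d\phi,P].\tag{4.2}$$
The right-hand side annihilates $a^\perp$. Let $e$ be a spatial unit vector orthogonal to $a$ and $V$. By (3.16), the variation $\delta P=e\otimes e$ is admissible. Applying (4.2) to $e$ gives $Me=\lambda e$.

If $V\parallel a$, every vector of $a^\perp$ is thus an eigenvector, and the second condition holds. Otherwise (3.17) gives $we=0$, so $\delta P=e\otimes c+c\otimes e$ is admissible for every spatial $c\perp e$. Applying (4.2) to $e$ now gives $Mc=\lambda c$, and the second condition holds again.

For (ii), use coordinates $(\phi,x^1,x^2,x^3)$ and metrics independent of $x^1$ and $x^2$. For these, $\phi_{12}=\frac12\phi^\mu\partial_\mu g_{12}$. Around any such background with $g_{12}\equiv0$,
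$$\delta\tilde g_{12}=\left(A+\tfrac12C\,\phi^\mu\partial_\mu\right)\delta g_{12}.\tag{4.3}$$
The linearised inverse preserves independence of $x^1$ and $x^2$, so it supplies a right inverse of this scalar operator. Hence $C=0$ on these backgrounds.

Any pair $(a,\kappa)$ can be rotated so that $a_1=a_2=\kappa_{12}=0$. All such data near the FLRW values are obtained by adding to the FLRW configuration small terms affine in $\phi$ and $x^3$, with $g_{12}\equiv0$. Thus $C$ vanishes on an open set, and hence identically.

## V. Conclusion

We have found all regular second-order transformations of the metric that have a second-order inverse. The main tool is the identity (3.12), which follows from the cancellation of the highest derivatives and from covariance. The six families all have the tensor structure (1.1), but their coefficients may depend on the expansion and the shear of the constant-$\phi$ surfaces in the ways listed in section III B. For conformal transformations and second-order disformal ones, the classification holds for inverses of any finite order.

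We close with two remarks. The first concerns what remains open. We have not classified general second-order transformations with a higher-order inverse, and section III F shows that new tensor structures occur among them. In particular, we have not excluded $D,E\neq0$ in (1.3) for such inverses. We have also not treated spacelike gradients of $\phi$.

The second concerns matter. By [3], each family maps a ghost-free vacuum theory to an equivalent one. A minimal coupling of matter to the transformed metric can add degrees of freedom (see [7,14]), and this must be examined separately for the new families.

## Appendix A: Regular transformations that change the shift

We assume $\tilde X=X$, $V\not\equiv0$ and regularity. Let $w$ be the $\kappa$-gradient of a component of $V$ or $H$ in a fixed orthonormal frame. We show that $w\equiv0$.

Varying only $\nu$ in (3.19) gives $y=-\tilde wV_\nu$, so $w=\tilde w(1+V_\nu\otimes a)$. Put $\varrho=1+a\cdot V_\nu$ and $R=\varrho\,1-V_\nu\otimes a$. Then $wR=\varrho\,\tilde w$. Taking in (3.19) first $\delta a=a$, and then an arbitrary $\delta\kappa$, we obtain
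$$wR\,\big(\mathcal Z\,(a\cdot\partial_a)V+(a\cdot V)\,a\big)=\varrho\,(a\cdot wa)\,V,\qquad wR\,\partial_\kappa V=0.\tag{A.1}$$
By (3.16), we also have $w(a\times c)\wedge V=0$ for all $c$. These three identities are analytic, so they hold on the whole domain.

At $a=0$, the vector $V$ is invariant under rotations by $\pi$ about the principal axes of $\kappa$, so it vanishes. Its lowest homogeneous term $V_0$ in $a$ thus has degree $d\ge1$, and $R$ and $\varrho$ equal $1+O(|a|^2)$.

Suppose that $w\not\equiv0$, and let $w_0$ be its lowest homogeneous term in $a$. At lowest order,
$$w_0\zeta\wedge V_0=0\quad(\zeta\perp a),\tag{A.2}$$
$$w_0\big(d\,\mathcal ZV_0+(a\cdot V_0)a\big)=(a\cdot w_0a)V_0,\tag{A.3}$$
$$w_0\,\partial_\kappa V_0=0.\tag{A.4}$$
Consider a point of the dense open set where $w_0\ne0$ and $V_0\neq0$.

If $V_0\parallel a$, then (A.3) becomes $(d+1)\mathcal Z\,w_0a=(a\cdot w_0a)a$. Contracting with $a$ gives $a\cdot w_0a=0$, and so $w_0a=0$. For $\zeta\perp a$, the vector $w_0\zeta$ is then orthogonal to $a$, and parallel to it by (A.2). Thus $w_0=0$, a contradiction.

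Hence $V_0$ and $a$ are independent, and $w_0=c_1V_0\otimes V_0+c_2\,a\otimes a$ as in (3.17). The components of (A.3) along $V_0$ and $a$ are
$$c_2\mathcal Z=d\,c_1|V_0|^2,\qquad c_2\,a\cdot V_0=0 .$$
So $c_1$ and $c_2$ are both non-zero, and $a\cdot V_0=0$. Equation (A.4) then gives $\partial_\kappa|V_0|^2=0$. By continuity, these last two relations hold everywhere.

At $\sigma=0$, rotational symmetry makes $V_0$ parallel to $a$, so it vanishes there. As $|V_0|$ does not depend on $\sigma$, we get $V_0\equiv0$. This contradiction proves that $w\equiv0$.

## Appendix B: Axial form of the spatial metric

We show that a regular $H$ has the form (3.3) if $[w,H]=0$ for every row.

For any antisymmetric $J$ we have $\mathrm{tr}(w[J,H])=0$, so $H$ is stationary under $\delta\kappa=[J,H]$. Fix $\phi,X,\nu,\theta$ and $a\neq0$, and let $Q(\sigma)$ be the traceless part of $H$. It is analytic on a ball centred at $\sigma=0$ for the norm $(\mathrm{tr}\,\sigma^2)^{1/2}$, and equivariant under rotations about $\hat a$. Its differential $Q'$ satisfies
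$$Q'(\sigma)\,[J,Q(\sigma)]=0\qquad\text{for all }J.\tag{B.1}$$
We must prove that $Q\propto\hat a\otimes\hat a-\frac13$.

**Step 1.** Let $Q_0=Q(\sigma)$ and $\Delta(t)=Q(\sigma+t[J,Q_0])-Q_0$. By (B.1), $d\Delta/dt=-Q'[J,\Delta]$, with $\Delta(0)=0$. So $\Delta=0$ as long as the segment stays in the ball. The matrices $[J,Q_0]$ are exactly the symmetric matrices that are off-diagonal with respect to the eigenspaces of $Q_0$. Adding any of them to $\sigma$ therefore leaves $Q$ unchanged.

**Step 2.** Suppose that $Q_0\ne0$. Remove the off-diagonal blocks from $\sigma$, obtaining $\sigma'$. This does not increase the norm, and $Q(\sigma')=Q_0$ by Step 1. If $J_a$ generates the rotations about $\hat a$, equivariance gives
$$[J_a,Q_0]=Q'(\sigma')[J_a,\sigma'].$$
Assume that $Q_0$ has three distinct eigenvalues, or that it is uniaxial with axis orthogonal to $\hat a$. In either case $J_a$ is block off-diagonal, and so is $[J_a,\sigma']$. The right-hand side then vanishes by (B.1), whereas the left-hand side does not. Hence every non-zero value of $Q$ has the form $q\,(e\otimes e-\frac13)$, where $e$ is a unit vector and $\cos\alpha\equiv e\cdot\hat a\neq0$.

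**Step 3.** Let $\mathcal P$ be the subspace $\Pi\sigma\hat a=0$. On $\mathcal P$, the matrix $Q$ commutes with the rotation by $\pi$ about $\hat a$. By Step 2, its axis is then $\hat a$ wherever it is non-zero. At such points the directions of Step 1 span a complement of $\mathcal P$. So, if $Q\not\equiv0$ on $\mathcal P$, the claim holds on an open set, and hence everywhere.

**Step 4.** It remains to exclude that $Q$ vanishes on $\mathcal P$ without vanishing identically. In that case its lowest homogeneous Taylor term would have the same properties, including (B.1). We may therefore assume that $Q$ is a polynomial, defined for all $\sigma$.

At a point where $Q\neq0$, Step 1 shows that the plane $\sigma+e\otimes c+c\otimes e$, with $c\perp e$, does not meet $\mathcal P$. The map $c\mapsto\Pi(e\otimes c+c\otimes e)\hat a$ from $e^\perp$ to $a^\perp$ must then be singular. Its determinant is $\pm\cos\alpha\cos2\alpha$, so $\cos^2\alpha=\frac12$. This gives the polynomial identity
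$$|\Pi Q\hat a|^2=9\,(\hat a\cdot Q\hat a)^2 .\tag{B.2}$$
By equivariance under the rotation by $\pi$, the vector $\Pi Q\hat a$ is odd in the variable $\Pi\sigma\hat a$, while $\hat a\cdot Q\hat a$ is even. If the two sides of (B.2) were non-zero, their lowest degrees in this variable would be $2$ and $0$ modulo $4$, respectively. Both therefore vanish. But $\hat a\cdot Q\hat a=q/6\neq0$ wherever $Q\ne0$, a contradiction.
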